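\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}
\title{The fluctuations of word length along random Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geodesic ray in the Teichm\"uller space of a closed surface is shadowed by a sequence of mapping classes. Their word length is the higher genus analogue of the sum of the partial quotients of a continued fraction, and we determine its limit distribution. For any finite generating set and a ray chosen from the Lebesgue measure class, the word length at time $T$, centred at a deterministic $b_T\sim cT\ln T$ and divided by $cT$, converges to a totally skewed $1$-stable law. Here $c$ is a Siegel--Veech constant in which cylinders are weighted by the stable word length of Dehn twists. The same holds for every ergodic $\SL$-invariant probability measure on the moduli space of quadratic differentials. This sharpens the superlinear growth found by Gadre, Maher and Tiozzo and the lower bound of order $T\ln T$ due to Gadre. The proof writes the word length as a sum over almost independent blocks of the geodesic and uses no symbolic coding.
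\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, with mapping class group $\Gamma$ and Teichm\"uller space $\T$. Fix a base point $o\in\T$ and a finite generating set of $\Gamma$, with word length $|\cdot|$. Follow a Teichm\"uller ray from $o$ for time $T$, and let $h_T\in\Gamma$ be such that $h_To$ is an orbit point closest to the endpoint. The action is not cocompact, and a brief visit to the thin part can add a large power of a Dehn twist to $h_T$. Gadre, Maher and Tiozzo \cite{GMT} proved that $|h_T|$ grows superlinearly for Lebesgue almost every ray. They also proved that it grows linearly for the harmonic measure of a random walk with finite first moment, so that the two measures are singular. Gadre \cite{Ga} then extended the Diamond--Vaaler strong law \cite{DV} to cusp excursions of Teichm\"uller geodesics, and deduced a lower bound of order $T\ln T$ for the word length.

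Fluctuations are understood in two neighbouring settings. For the torus, the role of $|h_T|$ is played by a sum of partial quotients, which has a $1$-stable limit law; see L\'evy \cite{Le} and Heinrich \cite{He}. The Cauchy law of Guivarc'h and Le Jan \cite{GL} for winding around a cusp is of the same nature. For random walks on $\Gamma$, on the other hand, the word length is asymptotically Gaussian under moment assumptions; see Mathieu and Sisto \cite{MS} and Choi \cite{Ch}. We know of no distributional limit theorem for the word length along Lebesgue random rays in genus $g\geq 2$.

This work provides one. The difficulty is that $|h_T|$ is not an ergodic sum. The tool that relates it to the geodesic, the distance formula of Masur and Minsky \cite{MM2}, loses a multiplicative constant, whereas the fluctuations are smaller than $|h_T|$ itself by a factor $\ln T$. Roughly speaking, we show that the fluctuations are nevertheless created by the few excursions that twist of order $T$ times, and that each such excursion costs the stable length of the corresponding multitwist.

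We first describe the model and the constant $c$. The results are stated in Section \ref{sec:main}.

\subsection{Random Teichm\"uller geodesics}

Let $d_\Gamma$ be the left-invariant word metric and $d_\T$ the Teichm\"uller metric. For $X\in\T$, let $H(X)$ be the finite set of $h\in\Gamma$ that minimize $d_\T(ho,X)$, and put
\[
d(X,X')=\max\{d_\Gamma(h,h'):h\in H(X),\ h'\in H(X')\}.
\]
This function is $\Gamma$-invariant and satisfies the triangle inequality.

Let $\Q$ be the space of unit area holomorphic quadratic differentials over $\T$. The group $\SL$ acts on $\Q$, commuting with $\Gamma$, and $-I$ acts trivially. We write $k_\theta$ for the rotations and
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u^+_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad u^-_x=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
If $X_t=X_t(q)$ is the surface underlying $a_tq$, then $t\mapsto X_t$ is a unit speed geodesic. The quantity we study is $W_T=d(X_0,X_T)$, a function on $\Q/\Gamma$.

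Throughout, $\mu$ is an ergodic $\SL$-invariant probability measure on $\Q/\Gamma$, and $\Pb$, $\E$ refer to $\mu$. The main example is the normalized Masur--Veech measure. By rotation invariance, almost every $q$ has no horizontal or vertical saddle connection, and we only consider such $q$. The letter $C$ denotes constants that may change from line to line and depend only on $S$, $o$, $\mu$ and the generating set.

The representation of $\SL$ on $L^2(\mu)$ has a spectral gap. This is due to Avila and Resende \cite{AR} for the Masur--Veech measure. In general it follows from Avila and Gou\"ezel \cite{AG}, since $\mu$ is affine by Eskin and Mirzakhani \cite{EM}. By Ratner \cite{Rat}, there is therefore $\beta>0$ such that
\begin{equation}\label{mix}
\big|\E[f\cdot f'\circ a_t]-\E f\,\E f'\big|\leq Ce^{-\beta|t|}\mathcal S(f)\mathcal S(f'),\qquad\text{where}\quad\mathcal S(f)=\sum_{j=0}^3\|\partial_\theta^jf\|_2
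\end{equation}
and $\partial_\theta$ is the derivative along rotations.

For a multicurve $\alpha=(\alpha_1,\dots,\alpha_k)$ and $n\in\mathbb Z^k$, let $\tau_\alpha^n=\prod_i\tau_{\alpha_i}^{n_i}$ be the corresponding product of Dehn twists. These twists commute and generate an undistorted subgroup \cite{FLM,MM2}. Hence $\|n\|_\alpha=\lim_{j\to\infty}|\tau_\alpha^{jn}|/j$ extends to a norm on $\R^k$, and by subadditivity
\begin{equation}\label{stable}
|\tau_\alpha^n|=\|n\|_\alpha+o(\|n\|_\alpha)\qquad\text{as }n\to\infty\text{, for fixed }\alpha.
\end{equation}
The norm only depends on the $\Gamma$-orbit of $\alpha$. As there are finitely many orbits, it is uniformly comparable to the $\ell^1$ norm.

By a \emph{direction} of $q$ we mean a line $\xi$ in $\R^2$ that is parallel to some flat cylinder of $q$. The cores of the maximal cylinders parallel to $\xi$ form a multicurve $\alpha$. Writing $\md$ for the modulus (height over circumference), we define
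\begin{equation}\label{defc}
\wt_q(\xi)=\|(\md\alpha_1,\dots,\md\alpha_k)\|_\alpha\qquad\text{and}\qquad c=\frac4\pi\,\E\,\#\{\xi:\wt_q(\xi)\geq1\}.
\end{equation}
Let $w_\xi=\pm(w_1,w_2)$ be the vector on $\xi$ of length $\wt_q(\xi)^{-1/2}$. The modulus of a cylinder is its area divided by its squared circumference, so these vectors are $\SL$-equivariant. The \emph{time} and the \emph{cost} of $\xi$ are
\[
t_\xi=\tfrac12\ln|w_2/w_1|\qquad\text{and}\qquad\kappa_\xi=1/|w_1w_2|.
\]
The cylinders parallel to $\xi$ reach their largest modulus at time $t_\xi$. We shall see that $\kappa_\xi$ is the word length spent in twisting around them. Part (ii) of the next lemma is Veech's argument for the Siegel--Veech formula \cite{Ve}.

\begin{lemma}\label{lem:SV}
\begin{itemize}
\item[(i)] For every $q$, a parallelogram of area $A$ centred at the origin contains at most $C(1+A)$ of the vectors $w_\xi$.
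\item[(ii)] We have $0<c<\infty$, and the point process $\{(t_\xi,\kappa_\xi)\}$ has intensity $c\,\mathrm dt\,\kappa^{-2}\mathrm d\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
If the cores of two cylinders cross, then each circumference is at least the height of the other cylinder, and the product of the moduli is at most $1$. Thus at most $3g-3$ cylinders have modulus larger than $1$. It follows that, for some fixed $\varepsilon_0>0$, at most $3g-3$ directions have $|w_\xi|\leq\varepsilon_0$. By equivariance, the same bound holds in every centred ellipse of area $\pi\varepsilon_0^2$. A centred disc of radius $R$ is covered by $O(1+R^2)$ such ellipses, and a parallelogram can be mapped to a square by $\SL$. This proves (i).

The intensity of $\{\pm w_\xi\}$ on $\R^2\setminus\{0\}$ is invariant, locally finite by (i), and non-zero because every $q$ has a cylinder \cite{Ma86}. So it is a positive multiple of Lebesgue measure, and (\ref{defc}) shows that the multiple is $c/2$. In each of the four quadrants, $\mathrm dw_1\mathrm dw_2=\mathrm dt\,\kappa^{-2}\mathrm d\kappa$. Every direction is counted twice, and (ii) follows.
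\end{proof}

For an interval $I$, let $V(I)$ be the sum of the costs $\kappa_\xi>1$ with $t_\xi\in I$. Treating the costs above and below $x$ separately, we get from Lemma \ref{lem:SV} (ii) and Markov's inequality that
\begin{equation}\label{Vtail}
\Pb(V(I)>x)\leq c|I|\,\frac{1+\ln x}{x},\qquad x\geq1.
\end{equation}

\subsection{Main results}\label{sec:main}

Let $Z$ be the totally skewed $1$-stable variable with
\[
\E\big[e^{i\lambda Z}\big]=\exp\Big(-\frac\pi2|\lambda|-i\lambda\ln|\lambda|\Big),\qquad\lambda\in\R.
\]
Its law is known as the Landau, or continuous Luria--Delbr\"uck, distribution.

\begin{theorem}\label{thm:inv}
Let $\mu$ be an ergodic $\SL$-invariant probability measure on $\Q/\Gamma$, and let $c$ be given by (\ref{defc}). There are deterministic numbers $b_T$, with $b_T\sim cT\ln T$, such that
\[
\frac{W_T-b_T}{cT}\xrightarrow{\ d\ }Z\qquad\text{as }T\to\infty,
\]
under every probability measure that is absolutely continuous with respect to $\mu$.
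\end{theorem}

From this we deduce the limit law in the setting of \cite{GMT}. For a projective measured foliation $\mathcal F$, let $(X^{\mathcal F}_t)_{t\geq0}$ be the ray from $o$ with vertical foliation $\mathcal F$.

\begin{theorem}\label{thm:leb}
Let $\mathcal F$ be random, with a law that is absolutely continuous with respect to the Lebesgue measure class on $\mathcal{PMF}$. Let $c$ and $b_T$ be as in Theorem \ref{thm:inv} for the Masur--Veech measure. Then, for any choice of $h_T\in H(X^{\mathcal F}_T)$,
\[
\frac{|h_T|-b_T}{cT}\xrightarrow{\ d\ }Z\qquad\text{as }T\to\infty.
\]
\end{theorem}

\begin{remark}
In particular, $|h_T|/(T\ln T)\to c$ in probability. For two independent rays the centring disappears, and $(|h_T|-|h'_T|)/(\pi cT)$ converges to the standard Cauchy law.
\end{remark}

\begin{remark}
The centring $b_T$ is the truncated mean (\ref{defb}) below. We do not know whether $b_T=cT\ln T+O(T)$. This appears to require a rate of convergence in (\ref{stable}), which our proof does not use.
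\end{remark}

\begin{remark}
For flat tori, with $\wt$ replaced by the modulus, (\ref{defc}) gives $c=12/\pi^2$. This is the classical constant for the sum of the partial quotients up to denominator $e^T$.
\end{remark}

The stable law for continued fractions rests on the strong mixing of the digits, and the results of \cite{MS,Ch} on the independent steps of the walk. Neither structure is at hand here. We cut $[0,T]$ into about $T^{1/10}$ blocks and proceed in three steps. First, the word length is almost additive over the blocks. The idea of controlling additivity defects comes from \cite{MS}, and our estimate is a form of the contraction property of Behrstock \cite{Be} and Duchin and Rafi \cite{DR}. Second, the past hardly changes along one family of horocycles and the future hardly changes along the other. Together with the spectral gap, this makes the characteristic function factorize. Third, a block has word length of order $T$ only when it contains one direction with cost of that order, and then the two quantities are asymptotically equal. The link between cylinder excursions and Siegel--Veech constants is that of \cite{GMT,Ga}. The distance formula is applied only to error terms, so its multiplicative constants do no harm.

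Section \ref{sec:inv} contains the proof of Theorem \ref{thm:inv}, and Section \ref{sec:leb} that of Theorem \ref{thm:leb}. The deterministic estimates on word distances are proved in Appendix \ref{app:geo}, and the tail estimate for one block in Appendix \ref{app:tail}.

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We begin with two geometric lemmas. Lemmas \ref{lem:good}, \ref{lem:stab} and \ref{lem:fact} then reduce the problem to a sum of independent variables, and Theorem \ref{thm:tail} describes one summand.

Fix $\rho$ such that $\Pb(d_\T(X_0,\Gamma o)\leq\rho)>0$. Call a time $t$ \emph{very thick} if $d_\T(X_t,\Gamma o)\leq\rho$, and \emph{thick} if $d_\T(X_t,\Gamma o)\leq\rho+1$. Let $\sigma(t)$ be the first very thick time in $[t,\infty)$, which is finite almost surely by ergodicity. Put
\[
D(s,t)=d(X_{\sigma(s)},X_{\sigma(t)}),\qquad\text{so that}\qquad D(s,t)\circ a_r=D(s+r,t+r).
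\]
Let $P(s,t)$ be the distance in the curve graph between shortest curves of $X_s$ and $X_t$. By \cite{MM1}, the curve graph is Gromov hyperbolic, the shortest curve is a coarsely Lipschitz function on $\T$, and Teichm\"uller geodesics project to uniform unparametrized quasi-geodesics. Hence there is a constant $B_0$ with
\begin{equation}\label{rev}
P(r,t)\geq P(r,s)+P(s,t)-B_0\qquad\text{for }r\leq s\leq t.
\end{equation}

\begin{lemma}\label{lem:twist}
There is a function $e$, with $e(0)=0$ and $e(x)=o(x)$ as $x\to\infty$, such that the following holds for all thick times $s\leq t$.
\begin{itemize}
\item[(i)] $d(X_s,X_t)\leq C\big(1+t-s+V((s,t])\big)$.
\item[(ii)] If $t_\xi\in(s,t]$, and $V^\xi$ denotes the sum $V((s,t])$ with the direction $\xi$ left out, then
\[
|d(X_s,X_t)-\kappa_\xi|\leq e(\kappa_\xi)+C(1+t-s+V^\xi).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:defect}
Let $t_1\leq t_2\leq t_3\leq t_4$ be thick times. If $L=P(t_2,t_3)$ exceeds a fixed constant, then
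\[
d(X_{t_1},X_{t_3})+d(X_{t_3},X_{t_4})-d(X_{t_1},X_{t_4})\leq C\Big(1+d(X_{t_2},X_{t_3})+\frac{d(X_{t_1},X_{t_4})}{L}\Big).
\]
\end{lemma}

Both lemmas are proved in Appendix \ref{app:geo}. From now on $T$ is large and $\ell=T^{1/2}$. For a constant $c_1>0$, let $\G$ be the set of $q$ such that
\begin{itemize}
\item[(a)] each of $[-2\ell,-\ell]$ and $[\ell,2\ell]$ contains a very thick time;
\item[(b)] $V([-2\ell,2\ell])\leq T^{3/4}$;
\item[(c)] $P(-\ell,0)\geq c_1\ell$.
\end{itemize}
On $\G$ we have $\sigma(t)\leq2\ell$ for $t\leq\ell$, and Lemma \ref{lem:twist} (i) gives
\begin{equation}\label{window}
d(X_s,X_t)\leq CT^{3/4}\qquad\text{for all thick }s,t\in[-2\ell,2\ell].
\end{equation}

\begin{lemma}\label{lem:good}
If $c_1$ is small enough, then $\Pb(\G^c)=O(T^{-1/5})$.
\end{lemma}

\begin{proof}
For (b), use (\ref{Vtail}). Suppose that $0\leq f\leq1$, $\mathcal S(f)<\infty$ and $\E f>0$. By (\ref{mix}) and Chebyshev's inequality,
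\begin{equation}\label{occ}
\Pb\Big(\int_If\circ a_t\,\mathrm dt<\tfrac12|I|\,\E f\Big)=O(1/|I|)
\end{equation}
for intervals $I$. The indicator that time $0$ is very thick is rotation invariant, so (\ref{occ}) settles (a).

The vertical foliation of $q$ has no saddle connection, and therefore $P(0,t)\to\infty$ by \cite{Kl}. Given $K$, we can thus choose $s_0$ such that $\{P(0,s_0)\geq K\}$ has positive measure. Let $f$ be the average of the indicator of this set over the rotations $k_\theta$ with $|\theta|\leq e^{-2s_0}$, against a smooth probability density. For these $\theta$, the points $X_{s_0}(k_\theta q)$ and $X_{s_0}(q)$ are at a distance bounded independently of $s_0$. So, if $K$ is large, $f(q)>0$ implies $P(0,s_0)\geq2B_0+1$. By (\ref{occ}), outside an event of probability $O(1/\ell)$, the interval $[-\ell,0]$ contains at least $c_1\ell$ disjoint intervals $[t,t+s_0]$ with $P(t,t+s_0)\geq2B_0+1$. Iterating (\ref{rev}) gives (c).
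\end{proof}

\begin{lemma}\label{lem:stab}
Uniformly in $s,t\in[0,T]$, $r\in[0,\ell]$ and $x\in[-\ell,\ell]$, each of the following variables is at most $CT^{3/4}$ in absolute value, outside an event of probability $O(T^{-1/5})$:
\begin{align*}
&\text{(i)}\ \ D(-s,0)+D(0,t)-D(-s,t), &&\text{(ii)}\ \ D(0,t)\circ a_r-D(0,t),\\
&\text{(iii)}\ \ D(0,t)\circ u^-_x-D(0,t), &&\text{(iv)}\ \ D(-s,0)\circ u^+_x-D(-s,0).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:good}, (\ref{Vtail}) and the invariance of $\mu$, we may assume that $q$ and $a_tq$ lie in $\G$ and that $V([-T,2T])\leq T^{5/4}$. Then $D(-s,t)\leq CT^{5/4}$ by Lemma \ref{lem:twist} (i).

The variable (i) lies between $0$ and $2D(-s,0)$. Let $t_2\in[-2\ell,-\ell]$ be very thick. If $\sigma(-s)\geq t_2$, we conclude by (\ref{window}). Otherwise we apply Lemma \ref{lem:defect} to the times $\sigma(-s),t_2,\sigma(0),\sigma(t)$. Here $L\geq c_1\ell-2B_0$ by (c) and (\ref{rev}), so the resulting bound is $C(T^{3/4}+T^{5/4}/\ell)=2CT^{3/4}$.

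The variable (ii) is at most $D(0,r)+D(t,t+r)$ in absolute value, and (\ref{window}) applies to both terms.

For (iii), put $q'=u^-_xq$ and assume also that $q'$ and $a_tq'$ lie in $\G$. Since $a_rq'=u^-_{xe^{-2r}}a_rq$, we have $d_\T(X_r(q),X_r(q'))\leq1$ for all $r\geq\ell$. Choose $r_1\in[\ell,2\ell]$ and $r_2\in[t+\ell,t+2\ell]$ that are very thick for $q$. These times are thick for $q'$, and $d(X_{r_i}(q),X_{r_i}(q'))\leq C$ because $\Gamma$ acts properly. So the values of $d(X_{r_1},X_{r_2})$ at $q$ and $q'$ differ by at most $C$. By (\ref{window}), each of them is within $CT^{3/4}$ of the corresponding value of $D(0,t)$.

The proof of (iv) is the same, with $q'=u^+_xq$. We assume that $q,a_{-s}q,q',a_{-s}q'\in\G$ and use very thick times in $[-2\ell,-\ell]$ and $[-s-2\ell,-s-\ell]$.
\end{proof}

Write $\chi_t(\lambda)=\E[\exp(i\lambda D(0,t)/T)]$, with the dependence on $T$ left implicit.

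\begin{lemma}\label{lem:fact}
For $s,t\in[0,T]$ we have $|\chi_{s+t}(\lambda)-\chi_s(\lambda)\chi_t(\lambda)|\leq C(1+|\lambda|)T^{-1/5}$.
\end{lemma}

\begin{proof}
Let $F=\exp(i\lambda D(-s,0)/T)$, $F'=\exp(i\lambda D(0,t)/T)$ and $\eta=(1+|\lambda|)T^{-1/5}$. By stationarity and Lemma \ref{lem:stab}, we have $\chi_{s+t}(\lambda)=\E[FF']+O(\eta)$, and
\begin{equation}\label{almostinv}
\|F\circ u^+_y-F\|_1+\|F'\circ u^-_x-F'\|_1+\|F'\circ a_r-F'\|_1=O(\eta)
\end{equation}
for $|x|,|y|\leq\ell$ and $0\leq r\leq\ell$.

Consider the matrix $A=k_\theta a_\ell k_{\theta'}$. Its entries are at most $e^\ell$ in absolute value, and
\[
A_{11}=e^\ell\cos\theta\cos\theta'-e^{-\ell}\sin\theta\sin\theta'.
\]
If $|\cos\theta|,|\cos\theta'|\geq2\ell^{-1/2}$, then $|A_{11}|\geq e^\ell/\ell$. In that case $\pm A=u^-_xa_ru^+_y$, where $e^r=|A_{11}|$, $x=A_{21}/A_{11}$ and $y=A_{12}/A_{11}$ lie in the range of (\ref{almostinv}). As $\mu$ is invariant,
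\[
\E[F\cdot F'\circ A]=\E\big[F\circ u^+_{-y}\cdot F'\circ(u^-_xa_r)\big]=\E[FF']+O(\eta).
\]
The excluded pairs $(\theta,\theta')$ form a proportion $O(\ell^{-1/2})=O(\eta)$. Averaging over both angles gives
\[
\E[FF']=\E[\bar F\cdot\bar F'\circ a_\ell]+O(\eta),
\]
where the bar denotes the average over rotations. The functions $\bar F$ and $\bar F'$ are rotation invariant and bounded by $1$. By (\ref{mix}), the last expectation equals $\chi_s(\lambda)\chi_t(\lambda)+O(e^{-\beta\ell})$.
\end{proof}

Set $n=\lceil T^{1/10}\rceil$ and $M=T/n$. The following statement is proved in Appendix \ref{app:tail}.

\begin{theorem}\label{thm:tail}
The variable $Y=D(0,M)/T$ satisfies, as $T\to\infty$,
\begin{itemize}
\item[(i)] $n\,\Pb(Y>x)\to c/x$ for every $x>0$;
\item[(ii)] $\limsup n\,\E[Y^2\one_{\{Y\leq\varepsilon\}}]\leq C\varepsilon$ for every $\varepsilon\in(0,1]$.
\end{itemize}
\end{theorem}

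\begin{proof}[Proof of Theorem \ref{thm:inv}]
Fix $\lambda$. Applying Lemma \ref{lem:fact} $n-1$ times, we find that $\chi_T(\lambda)=\chi_M(\lambda)^n+o(1)$. Theorem \ref{thm:tail} yields
\begin{align*}
n(\chi_M(\lambda)-1)-i\lambda n\E[Y\one_{\{Y\leq1\}}]&\longrightarrow c\int_0^\infty\big(e^{i\lambda y}-1-i\lambda y\one_{\{y\leq1\}}\big)\frac{\mathrm dy}{y^2}\\
&=c\Big(-\frac\pi2|\lambda|-i\lambda\ln|\lambda|+i\lambda(1-\gamma)\Big),
\end{align*}
where $\gamma$ is Euler's constant. For every $\varepsilon$ we also have
\[
n|\chi_M(\lambda)-1|^2\leq2\lambda^2n\E[Y^2\one_{\{Y\leq\varepsilon\}}]+8n\Pb(Y>\varepsilon)^2,
\]
so the left-hand side tends to $0$. Hence $\chi_M(\lambda)^n=\exp\big(n(\chi_M(\lambda)-1)+o(1)\big)$. With
\begin{equation}\label{defb}
b_T=T\big(n\E[Y\one_{\{Y\leq1\}}]+c\ln c+c(1-\gamma)\big),
\end{equation}
we conclude that $(D(0,T)-b_T)/(cT)\to Z$ in distribution. Moreover,
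\[
|W_T-D(0,T)|\leq d(X_0,X_{\sigma(0)})+d(X_T,X_{\sigma(T)}),
\]
and the two finite variables on the right have the same law, which does not depend on $T$. Therefore $R_T=(W_T-b_T)/(cT)$ converges to $Z$ under $\mu$.

We next determine the growth of $b_T$. The variable $(D(0,2T)-b_{2T})/(cT)$ converges to $2Z$. By Lemma \ref{lem:fact} with $s=t=T$, the variable $(D(0,2T)-2b_T)/(cT)$ converges to the sum of two independent copies of $Z$, which has the law of $2Z+2\ln2$. Thus
\[
\frac{b_{2T}}{2T}-\frac{b_T}T\longrightarrow c\ln2.
\]
Since $b_T/T$ is locally bounded by (\ref{defb}), it follows that $b_T\sim cT\ln T$.

Finally, we change the measure by the argument of Eagleson \cite{Ea}. Let $f$ be a probability density with respect to $\mu$. For fixed $j$ we have $|W_T\circ a_j-W_T|\leq d(X_0,X_j)+d(X_T,X_{T+j})$, so $R_T\circ a_j-R_T\to0$ in probability. Consequently, for fixed $k$,
\[
\E\big[fe^{i\lambda R_T}\big]=\E\Big[e^{i\lambda R_T}\,\frac1k\sum_{j=1}^kf\circ a_j\Big]+o(1).
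\]
The map $a_1$ is mixing by (\ref{mix}), so the average tends to $1$ in $L^1$ as $k\to\infty$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:leb}}\label{sec:leb}

We couple the ray from $o$ with a geodesic to which Theorem \ref{thm:inv} applies. Let $\mu$ be the Masur--Veech measure and $\tilde\mu$ its lift to $\Q$. The map that sends $q$ to the projective class $\mathcal F(q)$ of its vertical foliation carries the measure class of $\tilde\mu$ to the Lebesgue class \cite{Ma82,ABEM}. Take a probability measure equivalent to $\tilde\mu$ and multiply it by a suitable function of $\mathcal F(q)$. This gives a probability measure $\tilde\nu\ll\tilde\mu$ under which $\mathcal F=\mathcal F(q)$ has the prescribed law. Its projection to $\Q/\Gamma$ is absolutely continuous with respect to $\mu$, so $(W_T-b_T)/(cT)\to Z$ under $\tilde\nu$.

Almost surely, $\mathcal F$ is uniquely ergodic and has no saddle connection \cite{Ma82}. Two rays with such a vertical foliation are asymptotic \cite{Ma80}, and hence $\sup_{t\geq0}d_\T(X_t(q),X^{\mathcal F}_t)<\infty$. The variables $d_\T(X_T(q),\Gamma o)$ are tight under $\mu$ by stationarity, and so also under $\tilde\nu$. As $\Gamma$ acts properly, the variables $d(X_T(q),X_T^{\mathcal F})$ are tight too. The theorem now follows from
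\[
\big||h_T|-W_T(q)\big|\leq d(o,X_0(q))+d(X_T(q),X^{\mathcal F}_T).\tag*{$\square$}
\]

\begin{appendices}

\section{Distances in the mapping class group}\label{app:geo}

In this appendix we prove Lemmas \ref{lem:twist} and \ref{lem:defect}. Fix a complete marking $m_0$ and identify $h\in\Gamma$ with the marking $hm_0$. For an essential subsurface $U$, which may be $S$ or an annulus, $d_U$ denotes the distance between projections to the curve graph of $U$. We write $d_\alpha$ for the annulus with core $\alpha$. A multicurve \emph{cuts} $U$ if its projection to $U$ is non-empty. If $t$ is thick, every $h\in H(X_t)$ is at bounded distance from a shortest marking of $X_t$. With $[x]_K=x\one_{\{x\geq K\}}$, we use the following known facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 6.12]{MM2}. For every large $K$, the quantities $1+d_\Gamma(h,h')$ and $1+\sum_U[d_U(h,h')]_K$ agree up to a factor that depends on $K$.
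\item[(F2)] \cite[Theorem 1.1]{Raf}. For large $K$, the sum of $[d_U(h,h')]_K$ over non-annular $U$ is at most $C(1+d_\T(ho,h'o))$.
\item[(F3)] \cite[Theorem 3.1]{MM2}. If $U'$ is a proper subsurface of $U$ and every vertex of a geodesic in the curve graph of $U$ cuts $U'$, then the geodesic has bounded projection to $U'$.
\item[(F4)] \cite[Theorem 4.3]{Be}. If $\partial U$ cuts $U'$ and $\partial U'$ cuts $U$, then $\min\{d_U(\partial U',h),d_{U'}(\partial U,h)\}\leq C$ for all $h$.
\item[(F5)] \cite[Section 2]{BM}. For a multicurve $\alpha$ and $h\in\Gamma$, there is a marking whose base contains $\alpha$ and whose projection to every $U$ not cut by $\alpha$ is within $C$ of that of $h$.
\item[(F6)] \cite[Section 4]{Raf}. In the annular cover of a curve $\alpha$, consider a flat geodesic arc perpendicular to the core. Outside the flat cylinder of $\alpha$, it meets a lifted vertical leaf a bounded number of times. Its $d_\alpha$-distance to a shortest marking is $O(1+1/l)$, where $l$ is the hyperbolic length of $\alpha$.
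\end{itemize}

Suppose that $\alpha$ is the core of a maximal cylinder of $q$ with holonomy $\pm(v_1,v_2)$, parallel to $\xi$. We put $y_\alpha=\operatorname{area}(\alpha)/(v_1v_2)$, where $\operatorname{area}(\alpha)$ is the area of the cylinder, and $t_\alpha=t_\xi$. For all other curves we put $y_\alpha=0$ and $t_\alpha=0$. The ratio $y_\alpha/\md\alpha=|v|^2/(v_1v_2)$ only depends on $\xi$. Hence, if $\alpha_1,\dots,\alpha_k$ are the cores parallel to $\xi$, then
\begin{equation}\label{kappanorm}
\kappa_\xi=\|(y_{\alpha_1},\dots,y_{\alpha_k})\|_{(\alpha_1,\dots,\alpha_k)}.
\end{equation}
The next lemma is a signed form of Rafi's twisting estimate \cite[Theorem 1.3]{Raf}.

\begin{lemma}\label{lem:ann}
There is a sign $\epsilon$, which depends only on orientation conventions, with the following property. Let $s\leq t$ be thick, $h\in H(X_s)$ and $h'\in H(X_t)$. For a curve $\alpha$, put $n_\alpha=\epsilon\lfloor y_\alpha\rfloor\one_{\{s<t_\alpha\leq t\}}$. Then $d_\alpha(\tau_\alpha^{n_\alpha}h,h')\leq C$. In particular, $d_\alpha(h,h')=|n_\alpha|+O(1)$.
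\end{lemma}

\begin{proof}
We measure twisting by algebraic intersection numbers of arcs in the annular cover. Up to bounded errors, these numbers are additive, their absolute value is $d_\alpha$, and $\tau_\alpha^j$ shifts them by $j$ \cite[Section 2.4]{MM2}. The vertical leaves do not depend on time. By (F6), at a thick time $r$ the twisting of a vertical leaf relative to an element of $H(X_r)$ is, up to $O(1)$, its twisting across the cylinder of $a_rq$. This is the modulus times the cotangent of the angle between the core and the vertical. Up to a fixed sign, it equals
\[
\frac{y_\alpha}{1+e^{4(r-t_\alpha)}}.
\]
The modulus at time $r$ is $|y_\alpha|/(2\cosh2(r-t_\alpha))$, and it is bounded because $r$ is thick. So the displayed quantity is $y_\alpha\one_{\{r<t_\alpha\}}+O(1)$. Subtracting its values at $r=s$ and $r=t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twist}]
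Take $h\in H(X_s)$ and $h'\in H(X_t)$. If $K$ is large, Lemma \ref{lem:ann} and (\ref{kappanorm}) show that a curve with $d_\alpha(h,h')\geq K$ is a core in a direction $\xi$ with $t_\xi\in(s,t]$ and $\kappa_\xi>1$. They also show that the curves of this direction contribute at most $C\kappa_\xi$ to the sum in (F1). Together with (F2), this proves (i).

We turn to (ii), and write $\Delta=1+t-s+V^\xi$. Let $\alpha=(\alpha_1,\dots,\alpha_k)$ consist of the cores parallel to $\xi$ with $|y_{\alpha_i}|\geq K$, for a large constant $K$. If there is none, then $\kappa_\xi$ is bounded and (ii) follows from (i). Otherwise let $f=\prod_i\tau_{\alpha_i}^{n_{\alpha_i}}$. By (\ref{kappanorm}), the stable norm of $f$ is $\kappa_\xi+O(1)$.

Apply (F5) to $\alpha$ and $h$, and choose $z\in\Gamma$ at bounded distance from the resulting marking. Then $z^{-1}\alpha$ belongs to a fixed finite set of multicurves. Hence (\ref{stable}) gives
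\begin{equation}\label{middle}
\big|d_\Gamma(z,fz)-\kappa_\xi\big|=\big||z^{-1}fz|-\kappa_\xi\big|\leq e(\kappa_\xi)+C
\end{equation}
for a fixed function $e$ with $e(x)=o(x)$. We claim that
\begin{equation}\label{gate}
d_U(h,z)+d_U(fz,h')\leq\begin{cases}C&\text{if $U$ is the annulus of some }\alpha_i,\\2d_U(h,h')+C&\text{otherwise.}\end{cases}
\end{equation}
The first line follows from (F5) and Lemma \ref{lem:ann}. If $U$ is any other subsurface not cut by $\alpha$, then $f$ is supported outside $U$. The projections of $h$, $z$ and $fz$ to $U$ are then within $C$ of each other, and the claim holds.

Suppose now that some $\alpha_i$ cuts $U$. Both $z$ and $fz$ have bounded intersection number with $\alpha_i$, so their projections to $U$ are within $C$ of that of $\alpha_i$. It is thus enough to show that
\[
\max\{d_U(h,\alpha_i),d_U(h',\alpha_i)\}\leq d_U(h,h')+C.
\]
Recall that $d_{\alpha_i}(h,h')\geq K-C$. If $\alpha_i$ lies inside $U$, then by (F3) a geodesic between the projections of $h$ and $h'$ to $U$ passes within bounded distance of $\alpha_i$. If $\alpha_i$ crosses $\partial U$, then one of $d_{\alpha_i}(\partial U,h)$ and $d_{\alpha_i}(\partial U,h')$ is large, so by (F4) one of $d_U(h,\alpha_i)$ and $d_U(h',\alpha_i)$ is bounded. In both cases the inequality follows, and (\ref{gate}) is proved.

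We apply (F1) to the pairs $(h,z)$ and $(fz,h')$, with a threshold so large that, by (\ref{gate}) and Lemma \ref{lem:ann}, no core parallel to $\xi$ contributes. Bounding the remaining terms as in (i), we obtain $d_\Gamma(h,z)+d_\Gamma(fz,h')\leq C\Delta$. With (\ref{middle}), this gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:defect}]
Take $h_i\in H(X_{t_i})$. We also regard $h\in\Gamma$ as a vertex of the curve graph of $S$, namely the image under $h$ of a fixed curve of $m_0$. Let $\zeta:[0,L']\to\mathcal C(S)$ be a geodesic from $h_2$ to $h_3$ in that graph, so that $L'=L+O(1)$. Let $p(\cdot)\in[0,L']$ be the parameter of a nearest point projection to $\zeta$. By hyperbolicity $p$ is coarsely Lipschitz, and (\ref{rev}) gives $p(h_1)\leq C$ and $p(h_4)\geq L'-C$.

Let $K$ be a large constant. Along a word geodesic from $h_1$ to $h_4$, the function $p$ changes by at most $C$ at each step. So this geodesic contains at least $L/C$ non-overlapping segments along each of which $p$ increases by at least $K$. The endpoints $x,y$ of the shortest one satisfy
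\[
p(y)\geq p(x)+K\qquad\text{and}\qquad d_\Gamma(x,y)\leq Cd_\Gamma(h_1,h_4)/L.
\]
We claim that, for every subsurface $U$,
\begin{equation}\label{contr}
d_U(x,h_2)\leq d_U(x,y)+d_U(h_2,h_3)+C.
\end{equation}
For $U=S$ this holds because a geodesic from $x$ to $y$ passes within $C$ of $\zeta(p(x))$. Let $U$ be proper. By hyperbolicity, $p\leq p(x)+C$ on a geodesic from $x$ to $h_2$, and $p\geq p(y)-C$ on a geodesic from $y$ to $h_3$. Since $K$ is large, $\partial U$ is at distance at least $3$ from one of these two geodesics. By (F3), either $d_U(x,h_2)\leq C$ or $d_U(y,h_3)\leq C$. Each alternative implies (\ref{contr}).

From (\ref{contr}) and (F1) we get $d_\Gamma(x,h_2)\leq C(1+d_\Gamma(x,y)+d_\Gamma(h_2,h_3))$, and the same bound then holds for $d_\Gamma(x,h_3)$. As $x$ lies on a word geodesic from $h_1$ to $h_4$,
\[
d_\Gamma(h_1,h_3)+d_\Gamma(h_3,h_4)-d_\Gamma(h_1,h_4)\leq2d_\Gamma(x,h_3).
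\]
The lemma follows, because the sets $H(X_{t_i})$ have bounded diameter.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}\label{app:tail}

We first show that two large costs rarely occur in one block. The counting is in the spirit of Sullivan's argument for disjoint horoballs \cite{Su}, with an extra step because our horoballs may overlap.

It is convenient to replace $t_\xi$ by $s_\xi=\ln|w_2|=t_\xi-\frac12\ln\kappa_\xi$, which is unchanged by $u^+_x$. The points $(s_\xi,\kappa_\xi)$ again have intensity $c\,\mathrm ds\,\kappa^{-2}\mathrm d\kappa$. For $A\geq1$ and an interval $I$ of length $L\geq1$, let $N_A$ be the number of directions with $s_\xi\in I$ and $\kappa_\xi>A$.

\begin{lemma}\label{lem:pairs}
There is a function $\varphi$, with $\varphi(A)\to0$ as $A\to\infty$, such that
\[
\E[N_A^2]\leq C\frac LA\Big(1+\frac LA\Big)\qquad\text{and}\qquad\Pb(N_A\geq2)\leq\frac LA\Big(\varphi(A)+C\frac LA\Big).
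\]
\end{lemma}

\begin{proof}
By invariance under the flow we may take $I=[0,L]$. Put $r_\xi=w_2^{-2}$ and $z_\xi=-w_1/w_2$. The condition $s_\xi\in I$ reads $e^{-2L}\leq r_\xi\leq1$, and the cost of $\xi$ on $u^+_xq$ is $r_\xi/|x-z_\xi|$. By Lemma \ref{lem:SV} (i), for every interval $J$ and every $r>0$,
\begin{equation}\label{pack}
\#\{\xi:r_\xi\geq r,\ z_\xi\in J\}\leq C(1+|J|/r).
\end{equation}

For $B\geq1$, let $\Pi_B$ be the expected number of ordered pairs of distinct directions $(\xi,\xi')$, both counted by $N_A$, with $r_{\xi'}\leq r_\xi/B$. We may compute it on $u^+_xq$, with $x$ uniform on $[0,1]$. A direction with $s_\xi\in I$ is then counted when $x$ lies in $J_\xi=(z_\xi-r_\xi/A,z_\xi+r_\xi/A)$.

Fix $q$ and $\xi$, and let $r=2^{-j}r_\xi/B$ with $j\geq0$. By (\ref{pack}), at most $C(1+r_\xi/(Ar))$ directions with $r_{\xi'}\in(r/2,r]$ have $J_{\xi'}\cap J_\xi\neq\emptyset$, and each has $|J_{\xi'}|\leq2r/A$. Only $O(L)$ values of $j$ occur, so
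\[
\sum_{\xi'}|J_\xi\cap J_{\xi'}|\leq C\frac{r_\xi}A\Big(\frac1B+\frac LA\Big).
\]
Only directions with $z_\xi\in[-1,2]$ matter, and by (\ref{pack}) the sum of their $r_\xi$ is at most $CL$. Therefore
\begin{equation}\label{PiB}
\Pi_B\leq C\frac LA\Big(\frac1B+\frac LA\Big).
\end{equation}
Since $\E[N_A(N_A-1)]\leq2\Pi_1$ and $\E N_A=cL/A$, the first claim follows.

Call $\xi$ \emph{crowded} if some $\xi'\neq\xi$ satisfies $r_\xi/B<r_{\xi'}\leq r_\xi$ and $|z_\xi-z_{\xi'}|<2r_\xi/A$. This property is preserved by $a_t$ and $u^+_x$. Together with $-I$, these matrices generate a group that acts transitively on $\{w_2\neq0\}$. Hence the intensity of the crowded vectors is a constant $\psi(A,B)$ times that of all the vectors $\pm w_\xi$.

For fixed $B$, a given direction is not crowded once $A$ is large. Indeed, by (\ref{pack}) there are finitely many candidates $\xi'$, and each has $z_{\xi'}\neq z_\xi$. By dominated convergence, $\psi(A,B)\to0$ as $A\to\infty$. If $N_A\geq2$, then either there is a pair as in the definition of $\Pi_B$, or a counted direction is crowded. Thus
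\[
\Pb(N_A\geq2)\leq\Pi_B+\psi(A,B)\,cL/A.
\]
In view of (\ref{PiB}), we can take $\varphi(A)=\inf_{B\geq1}(C/B+c\psi(A,B))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Fix $\delta\in(0,1]$. The $o(\cdot)$ terms below may depend on $\delta$. Let $V_\delta$ be the sum of the costs in $(1,\delta T]$ with $t_\xi\in(0,M+2\ell]$. Let $N$ be the number of directions with $t_\xi\in(0,M]$ and $\delta T<\kappa_\xi\leq T^2$. If $N=1$, let $\kappa^*$ be the cost of that direction, and otherwise let $\kappa^*=0$.

All these directions have $s_\xi\in(-\ln T,M+2\ell]$, so Lemma \ref{lem:pairs} applies with $L=2M$. We have $V_\delta\leq\sum2^{j+1}N_{2^j}$, where the sum is over $j\geq0$ with $2^j<\delta T$. By Minkowski's inequality, $\|V_\delta\|_2\leq C(\sqrt{\delta TM}+M\ln T)$. Since $M=T/n$, this gives
\begin{equation}\label{Vdelta}
\frac n{T^2}\,\E\big[(M+V_\delta)^2\big]\leq C\delta+o(1).
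\end{equation}
With $A=\delta T$, the same lemma gives $\E[N^2]=O(1/n)$ and $\Pb(N\geq2)=o(1/n)$. By the Cauchy--Schwarz inequality, $\E[N\one_{\{N\geq2\}}]=o(1/n)$. Lemma \ref{lem:SV} (ii) then shows that
\begin{equation}\label{kstar}
n\,\Pb(\kappa^*>xT)\longrightarrow c/x\qquad\text{for every }x\geq\delta.
\end{equation}

Let $\mathcal E$ be the event on which all of the following hold:
\begin{itemize}
\item $N\leq1$, and both $q$ and $a_Mq$ lie in $\G$;
\item no direction with cost above $\delta T$ has its time in $(0,2\ell]\cup(M,M+2\ell]$;
\item no direction with cost above $T^2$ has its time in $(0,M]$.
\end{itemize}
By Lemmas \ref{lem:SV} and \ref{lem:good},
\[
\Pb(\mathcal E^c)\leq o(1/n)+O(T^{-1/5})+\frac{4c\ell}{\delta T}+\frac{cM}{T^2}=o(1/n).
\]
On $\mathcal E$ we have $\sigma(0)\in[0,2\ell]$ and $\sigma(M)\in[M,M+2\ell]$. If $N=1$, the time of the exceptional direction lies in $(\sigma(0),\sigma(M)]$. Lemma \ref{lem:twist} therefore yields
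\begin{equation}\label{onebig}
|D(0,M)-\kappa^*|\leq e(\kappa^*)+C(M+V_\delta)\qquad\text{on }\mathcal E.
\end{equation}

To prove (i), fix $x>0$ and $\eta\in(0,1/3)$, and take $\delta<x/2$. For large $T$ we have $e(\kappa^*)\leq\eta\kappa^*$. By (\ref{Vdelta}), the last term of (\ref{onebig}) exceeds $\eta xT$ with probability at most $(C\delta(\eta x)^{-2}+o(1))/n$. Outside this event and $\mathcal E^c$,
\[
\Big\{\kappa^*>\frac{1+\eta}{1-\eta}\,xT\Big\}\subset\{Y>x\}\subset\Big\{\kappa^*>\frac{1-\eta}{1+\eta}\,xT\Big\}.
\]
We apply (\ref{kstar}), and let first $\delta$ and then $\eta$ tend to $0$. This proves (i).

To prove (ii), take $\delta=\varepsilon$. On $\mathcal E\cap\{N=0\}$ we use (\ref{onebig}), and elsewhere the bound $Y^2\one_{\{Y\leq\varepsilon\}}\leq\varepsilon^2$. Since $\E N\leq c/(\varepsilon n)$, we obtain from (\ref{Vdelta}) that
\[
n\,\E[Y^2\one_{\{Y\leq\varepsilon\}}]\leq C\frac n{T^2}\,\E\big[(M+V_\varepsilon)^2\big]+\varepsilon^2n\big(\E N+\Pb(\mathcal E^c)\big)\leq C\varepsilon+o(1).\qedhere
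\]
\end{proof}

\end{appendices}
\end{document}
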